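# A Sperner-Type Criterion for the Density Polynomial Hales–Jewett Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bergelson's density polynomial Hales–Jewett conjecture is equivalent, degree by degree, to a statement about one linear binary coordinate. The statement asks, in an $r$-coloring, for a polynomial line on which the color ignores that coordinate and which avoids an exceptional set of density $r^{-o(1)}$. The points of the line need not all have the same color. Consequently, it suffices to prove the conjecture at any one density $\delta_0<1$ for all alphabets. This is a reduction: we do not prove the conjecture.

## 1 Introduction

Furstenberg and Katznelson [FK91] proved that dense subsets of $[k]^n$ contain combinatorial lines. Polymath [Pol12] gave an effective proof. For $k=3$, Bhangale, Khot, Liu and Minzer [BKLM24] showed that density $C(\log\log\log\log n)^{-c}$ is enough.

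The polynomial analogue is open even in qualitative form. A *polynomial line* in $[k]^{[n]^d}$ is given by a word $x$ and a nonempty set $\gamma\subseteq[n]$. Its $a$-th point equals $a$ on $\gamma^d$ and agrees with $x$ elsewhere. Let $\mathsf{DPHJ}(d,k,\delta)$ be the statement that, for all large $n$, every subset of $[k]^{[n]^d}$ of density at least $\delta$ contains such a line. Bergelson and Leibman [BL99] proved the coloring version, and Bergelson [Ber96] conjectured that $\mathsf{DPHJ}(d,k,\delta)$ always holds.

To state our result, fix $d$ and let
$$Y_n=\{0,1\}^n\times[k]^{[n]^d}.$$
A *line* in $Y_n$ is a map $\ell:\{0,1\}\times[k]\to Y_n$ given by a base point and a nonempty $\gamma\subseteq[n]$. The point $\ell(b,a)$ has $b$ on $\gamma$ in the first factor, has $a$ on $\gamma^d$ in the second factor, and agrees with the base point elsewhere. We say that $\ell$ is *matched* by a coloring $c$ if
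$$c(\ell(0,a))=c(\ell(1,a))\qquad\text{for every }a\in[k].$$
Each of these pairs differs only by adding the set $\gamma$ in the first factor, as in Sperner's theorem. No relation is required between the colors for different values of $a$.

Let $\varepsilon_k(r)$ be the supremum of all $\varepsilon\in[0,1]$ for which some $n$ has the following property: for every $r$-coloring of $Y_n$, every $B\subseteq Y_n$ of density at least $1-\varepsilon$ contains a matched line.

**Theorem 1.** *For every $d\ge1$, the following are equivalent.*

1. *$\mathsf{DPHJ}(d,k,\delta)$ holds for all $k$ and all $\delta>0$.*
2. *There is $\delta_0\in(0,1)$ such that $\mathsf{DPHJ}(d,k,\delta_0)$ holds for all $k$.*
3. *For all $k$ and all $\theta>0$, there are infinitely many $r$ with $\varepsilon_k(r)>r^{-\theta}$.*

Thus any failure of the conjecture amplifies in two ways. There would be line-free sets in arbitrarily high dimension whose density tends to $1$ as $k\to\infty$. There would also be a $k$ for which $\varepsilon_k(r)$ decays at least polynomially in $r$.

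Theorem 1 falls short of settling any open case of the conjecture, and it gives no new bound for the linear density Hales–Jewett theorem.

### 1.1 Connections to Other Problems

For $d=k=2$, the conjecture is the problem of finding two nested members of a dense family whose difference is a square $\gamma^2$. This case is closely related to graph-codes; see de Rancourt, Dodos and Tyros [dRDT26]. For the broader setting, see the survey of Bergelson and Richter [BR26].

### 1.2 Connections to Shelah's Proof

Shelah [She88] proves the Hales–Jewett theorem by passing to a subspace on which the coloring does not distinguish two letters. We use his method of choosing variables one at a time, each in a block much larger than the blocks still to be treated. He gave a polynomial extension for colorings in [She02]. Insensitive sets are also central to the density proofs [Pol12, DKT14, HKT26].

Treating cross terms before terms of higher degree is the principle of polynomial induction used in [BL99, Wal00]. Lemma 3.1 is a standard way of moving between measures, and similar estimates appear in [Pol12, BKLM24].

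Our contribution is to arrange these steps so that every point of each subspace stays nearly uniform, and to show that item 3 is the only input this requires.

### 1.3 Preliminaries

**General notation.** We write $[n]=\{1,\dots,n\}$ and $\mathrm{d_{TV}}$ for total variation distance. Densities and unlabelled expectations refer to the uniform measure. The degree $d$ is fixed throughout.

We use Hoeffding's inequality, the minimax theorem, and the following result.

**Theorem 2 (Polynomial Hales–Jewett [BL99]).** *For all $k$ and $r$ there is $n$ such that every $r$-coloring of $[k]^{[n]^d}$ has a monochromatic polynomial line.*

**Types.** A *type* $T$ is a finite set of *sorts*, where each sort $\tau$ has an arity $a(\tau)\in[d]$. A *cell* in dimension $n$ is a pair $(\tau,u)$ with $u\in[n]^{a(\tau)}$. Let $X_n(T)$ be the set of $\{0,1\}$-valued functions on these cells. In particular, $X_1(T)=\{0,1\}^T$.

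The *order* of $(\tau,u)$ is the number of times that the largest entry of $u$ occurs in $u$. It equals $a(\tau)$ exactly when $u$ is constant.

**Definition 1.1 (Subspace).** An *$m$-subspace* is a map $V:X_m(T)\to X_n(T)$ given by a base word and disjoint nonempty sets $\gamma_1,\dots,\gamma_m\subseteq[n]$. If $u\in\gamma_{i_1}\times\dots\times\gamma_{i_{a(\tau)}}$, then
$$V(w)(\tau,u)=w\big(\tau,(i_1,\dots,i_{a(\tau)})\big).$$
On all other cells, $V(w)$ agrees with the base word. A *line* is a $1$-subspace.

Subspaces of $Y_n$ and $[k]^{[n]^d}$ are defined in the same way. A composition of subspaces is a subspace.

**Definition 1.2 (Uniformity).** A random $m$-subspace $V$ is *$\eta$-uniform* if, for every fixed $w$, the law of $V(w)$ is within total variation distance $\eta$ of the uniform measure.

**Definition 1.3 (Removable sorts).** A set $S\subseteq T$ is *removable* if for all $r$ and $\eta>0$ there is $n$ with the following property. For every $r$-coloring $c$ of $X_n(T)$, there is an $\eta$-uniform random line $\ell$ such that $c(\ell(p))$ never depends on the coordinates of $p$ in $S$.

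The distribution of $\ell$ may depend on $c$, but $n$ may not.

## 2 Proof Outline

Suppose that all sorts can be removed at once. Applying this to the indicator of a dense set $A$ gives a random line that always lies inside $A$ or inside its complement. Since its points are nearly uniform, it lies inside $A$ with positive probability.

**Removing one unary sort.** Item 3 only lets us avoid a very small exceptional set. We amplify it by sampling $H$ independent subspaces. This replaces $r$ colors by $r^H$, while the points at which a given test function has an atypical average form a set of density $e^{-\Omega(H)}$. That density is a fixed negative power of the new number of colors, so item 3 applies. The minimax theorem then gives uniformity.

**Removing higher sorts.** Once one variable is singled out, its cross terms with the other variables are sorts of smaller arity. We remove these by induction. A sort of arity $e$ then matters only through its diagonal cells $(i,\dots,i)$. These cells behave like a unary sort, which we already know how to remove.

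## 3 Moving between Measures

We first construct uniform subspaces that need not respect any coloring.

**Lemma 3.1.** *For all $T$, $m$ and $\eta>0$, and all sufficiently large $n$, there is an $\eta$-uniform random $m$-subspace of $X_n(T)$. The same holds for $[k]^{[n]^d}$.*

*Proof.* Fix $t=\lfloor n/m\rfloor$ disjoint ordered groups of $m$ coordinates. Choose one group uniformly, let $\gamma_1,\dots,\gamma_m$ be its singletons, and choose an independent uniform base word.

Let $M=|X_m(T)|$ and fix $w$. The density of $V(w)$ at $x$, relative to the uniform measure, is $M$ times the fraction of groups on which $x$ restricts to $w$. For uniform $x$, these $t$ events are independent and each has probability $1/M$. The density therefore has mean $1$ and variance at most $M/t$. By Cauchy–Schwarz, the total variation distance is at most $\frac12\sqrt{M/t}$.

The proof for $[k]^{[n]^d}$ is identical. ∎

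The next lemma lets us choose one subspace after seeing another.

**Lemma 3.2.** *Let $U:Z\to Z'$ be a random map between finite sets, and let $\nu$ be a fixed distribution on $Z$. Suppose that $U(z_0)$ is $\eta$-close to uniform when $z_0\sim\nu$ is independent of $U$. If the conditional law of $z$ given $U$ is always $\eta'$-close to $\nu$, then $U(z)$ is $(\eta+\eta')$-close to uniform.*

*Proof.* The laws of $(U,z)$ and $(U,z_0)$ are $\eta'$-close. Apply the evaluation map and the triangle inequality. ∎

In particular, if $V$ is $\eta$-uniform and $W$ is $\eta'$-uniform conditionally on $V$, then $V\circ W$ is $(\eta+\eta')$-uniform.

## 4 Uniformization

In this section we turn item 3 into a statement about uniform random lines.

**Lemma 4.1.** *Assume item 3 of Theorem 1. If $\sigma$ is a sort of arity $1$ in a type $T$, then $\{\sigma\}$ is removable.*

*Proof.* Let $P=\{0,1\}^T$ and $k=2^{|T|-1}$, and identify $[k]$ with $\{0,1\}^{T\setminus\{\sigma\}}$.

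For a tuple $u$ of length at most $d$, let $\bar u\in[m]^d$ be obtained by repeating its last entry. Define $\pi:Y_m\to X_m(T)$ by
$$\pi(y,x)(\sigma,i)=y_i,\qquad \pi(y,x)(\tau,u)=x(\bar u)_\tau\quad(\tau\ne\sigma).$$
Distinct cells read distinct bits, so $\pi$ sends the uniform measure to the uniform measure. It also sends lines to lines, because $\bar u\in\gamma^d$ if and only if $u\in\gamma^{a(\tau)}$. Hence the property defining $\varepsilon_k$ transfers to $X_m(T)$, where a line is matched if its color ignores the coordinate $\sigma$.

Fix $r\ge2$ and $\eta>0$, and let $\theta=\eta^2/\ln r$. By item 3, there are arbitrarily large $R$ with $\varepsilon_k(R)>R^{-\theta}$. Take such an $R$ and let $H=\lfloor\log_rR\rfloor$. If $R$ is large enough, then
$$\varepsilon_k(r^H)\ge\varepsilon_k(R)>e^{-\eta^2(H+1)}\ge |P|e^{-2\eta^2H}.$$
We may therefore fix $m$ such that, for every $r^H$-coloring of $X_m(T)$, every set of density at least $1-|P|e^{-2\eta^2H}$ contains a matched line. By Lemma 3.1, fix $n$ such that $X_n(T)$ has an $\eta$-uniform random $m$-subspace.

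Let $c$ be an $r$-coloring of $X_n(T)$, and let $\mathcal L$ be its set of matched lines. We claim that for all functions $f_p:X_n(T)\to[0,1]$, indexed by $p\in P$, some $\ell\in\mathcal L$ satisfies
$$\sum_{p\in P}\big(f_p(\ell(p))-\mathbb E f_p\big)\le2\eta|P|.\tag{1}$$

Sample independent copies $V_1,\dots,V_H$ of the random subspace, and put
$$B=\Big\{w\in X_m(T):\ \frac1H\sum_{h=1}^Hf_p(V_h(w))\le\mathbb E f_p+2\eta\ \text{ for all }p\in P\Big\}.$$
Each $f_p(V_h(w))$ has mean at most $\mathbb Ef_p+\eta$. By Hoeffding's inequality, each $w$ lies outside $B$ with probability at most $|P|e^{-2\eta^2H}$. Fix an outcome for which the complement of $B$ has at most this density.

Color $w$ by the tuple $(c(V_1(w)),\dots,c(V_H(w)))$. By the choice of $m$, the set $B$ contains a line $\ell_0$ matched by this coloring. Every $V_h\circ\ell_0$ then belongs to $\mathcal L$. By the definition of $B$, these $H$ lines satisfy (1) on average, so one of them satisfies (1). This proves the claim.

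The set $\mathcal L$ is finite, and the left side of (1) is linear in $(f_p)_{p\in P}$. By the minimax theorem, one distribution on $\mathcal L$ satisfies (1) in expectation for all choices of $(f_p)$. Maximizing over each $f_p$ separately gives
$$\sum_{p\in P}\mathrm{d_{TV}}\big(\ell(p),\text{uniform}\big)\le2\eta|P|.$$
Since $\eta$ was arbitrary, the lemma follows. ∎

## 5 Inductive Structure

For $e\in[d]$ and $j\ge0$, let $\mathsf{Rem}(e,j)$ be the following statement:

> In every type, any set consisting of all sorts of arity less than $e$, together with at most $j$ sorts of arity $e$, is removable.

We must quantify over all types, because cross terms create new sorts.

### 5.1 From Lines to Subspaces

**Lemma 5.1.** *Assume $\mathsf{Rem}(e,j)$. Let $T$ be a type and let $S\subseteq T$ consist of at most $j$ sorts of arity $e$. For all $m$, $r$ and $\eta>0$ there is $n$ with the following property. For every $r$-coloring $c$ of $X_n(T)$, there is an $\eta$-uniform random $m$-subspace $V$ such that $c\circ V$ ignores every cell whose order is less than $e$ or whose sort lies in $S$.*

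*Proof.* Call these cells *marked*. We induct on $m$, simultaneously for all $T,S,r,\eta$. The case $m=1$ is $\mathsf{Rem}(e,j)$. Let $m\ge2$.

*Two decompositions.* Define a type $T^+$ with a sort $(\tau,I)$ of arity $a(\tau)-|I|$ for every $\tau\in T$ and every proper subset $I\subsetneq[a(\tau)]$. Recording the positions $I$ at which a tuple has the entry $s+1$ gives
$$X_{s+1}(T)=X_s(T^+)\times\{0,1\}^T.\tag{2}$$
The last factor consists of the cells all of whose entries equal $s+1$. Let $s$ be given by the induction hypothesis for $T^+$, the sorts $\{(\tau,\emptyset):\tau\in S\}$, dimension $m-1$, $r^{2^{|T|}}$ colors, and error $\eta/2$.

Next define a type $T^*$ with a sort $(\tau,v)$ for every $\tau\in T$ and every $v\in([s]\cup\{*\})^{a(\tau)}$ containing at least one $*$. Its arity is the number of occurrences of $*$. Replacing all entries larger than $s$ by $*$ gives
$$X_{s+N}(T)=X_s(T)\times X_N(T^*).\tag{3}$$
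Let $S^*$ consist of all sorts of $T^*$ of arity less than $e$, together with the sorts $(\tau,(*,\dots,*))$ for $\tau\in S$. By $\mathsf{Rem}(e,j)$, the set $S^*$ is removable. Let $N$ be the corresponding dimension for $r^{|X_s(T)|}$ colors and error $\eta/2$. We show that $n=s+N$ works.

*The last variable.* Given $c$, use (3) to color $z\in X_N(T^*)$ by the tuple $(c(y,z))_{y\in X_s(T)}$. Let $\ell$ be an $(\eta/2)$-uniform random line on which this coloring ignores $S^*$. Then
$$U(y,q)=(y,\ell(q))$$
defines an $(s+1)$-subspace $U:X_{s+1}(T)\to X_n(T)$.

A cell containing $s+1$ corresponds to a sort of $T^*$, and the order of the cell is the arity of that sort. If its sort lies in $S$, then either its order is less than $e$ or all its entries equal $s+1$. Therefore
$$c\circ U\text{ ignores every marked cell containing }s+1.\tag{4}$$

*The remaining variables.* Condition on $U$. Using (2), color $x\in X_s(T^+)$ by the tuple $(c(U(x,p)))_{p\in\{0,1\}^T}$. Let $W$ be the $(\eta/2)$-uniform random $(m-1)$-subspace supplied by the choice of $s$. Write a word of $X_m(T)$ as $(w,p)\in X_{m-1}(T^+)\times\{0,1\}^T$, and put
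$$V(w,p)=U(W(w),p).$$
The map $(w,p)\mapsto(W(w),p)$ is an $m$-subspace of $X_{s+1}(T)$ with last wildcard set $\{s+1\}$. Hence $V$ is an $m$-subspace.

Consider a marked cell of $X_m(T)$. If it does not contain $m$, then it is a marked cell of a sort $(\tau,\emptyset)$ in $X_{m-1}(T^+)$, and $c\circ V$ ignores it by the choice of $W$. If it contains $m$, then changing it changes only cells of $X_{s+1}(T)$ that contain $s+1$ and have the same sort and order. In this case $c\circ V$ ignores it by (4).

*Uniformity.* Fix $(w,p)$. Let $\nu$ be the law of $(x,p)$ for uniform $x\in X_s(T^+)$. Conditionally on $U$, the law of $(W(w),p)$ is $(\eta/2)$-close to $\nu$.

In the coordinates $(y,q)$, a sample from $\nu$ has $y$ uniform and independent of $q$. Also, $\ell(q)$ is $(\eta/2)$-close to uniform for every fixed $q$. Thus $U$ sends an independent sample from $\nu$ to a word that is $(\eta/2)$-close to uniform. By Lemma 3.2, $V$ is $\eta$-uniform. ∎

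### 5.2 Removing One More Sort

**Lemma 5.2.** *Assume item 3 of Theorem 1. Then $\mathsf{Rem}(e,j)$ implies $\mathsf{Rem}(e,j+1)$.*

*Proof.* Let $S\subseteq T$ consist of $j$ sorts of arity $e$, and let $\tau_0\notin S$ be another sort of arity $e$. Fix $r$ and $\eta>0$.

Let $T'$ be obtained from $T$ by adding a new unary sort $\sigma$. Define $\iota:X_m(T')\to X_m(T)$ by overwriting each diagonal cell $(\tau_0,(i,\dots,i))$ with the value at $(\sigma,i)$, and then forgetting $\sigma$. This map sends the uniform measure to the uniform measure.

Let $m$ be given by Lemma 4.1 for $T'$, $\sigma$, $r$ colors and error $\eta/2$. Let $n$ be given by Lemma 5.1 for $T,S,m,r$ and error $\eta/2$.

Given an $r$-coloring $c$ of $X_n(T)$, sample the subspace $V$ from Lemma 5.1. Conditionally on $V$, sample an $(\eta/2)$-uniform line $\ell'$ in $X_m(T')$ on which $c\circ V\circ\iota$ ignores $\sigma$. For $p\in\{0,1\}^T$ and $b\in\{0,1\}$, write
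$$C(p,b)=c\big(V(\iota(\ell'(p,b)))\big).$$
This function has three properties.

- It ignores $b$, by the choice of $\ell'$.
- It ignores $p_\tau$ if $\tau\in S$ or $a(\tau)<e$, because $c\circ V$ ignores every cell of such a sort.
- It ignores $p_{\tau_0}$. After $\iota$ is applied, changing $p_{\tau_0}$ changes only nondiagonal cells of $\tau_0$, and these have order less than $e$.

Now define $\ell(p)=\iota(\ell'(p,p_{\tau_0}))$. Within the wildcard set, the diagonal and nondiagonal cells of $\tau_0$ both receive the value $p_{\tau_0}$. Hence $\ell$ is a line in $X_m(T)$.

The color of $V(\ell(p))$ is $C(p,p_{\tau_0})$, which ignores all the required sorts. Conditionally on $V$, the line $\ell$ is $(\eta/2)$-uniform. By Lemma 3.2, $V\circ\ell$ is $\eta$-uniform. ∎

### 5.3 Proof of the Main Theorem

*Proof of Theorem 1.* Clearly item 1 implies item 2.

*Item 2 implies item 3.* Fix $k$ and $r$. There is a map $(\{0,1\}\times[k])^{[m]^d}\to Y_m$ that reads the first component on the diagonal and the second component everywhere. It sends lines to lines. By Theorem 2, we may therefore fix $m$ such that every $r$-coloring of $Y_m$ has a monochromatic line.

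Regard $Y_m$ as an alphabet, and identify $[nm]$ with $[n]\times[m]$. For $z\in(Y_m)^{[n]^d}$, write $z(u)=(y^u,x^u)$. Define $\Phi(z)=(y,x)\in Y_{nm}$ by
$$y(v,i)=y^{(v,\dots,v)}(i),\qquad x\big((u_1,i_1),\dots,(u_d,i_d)\big)=x^{(u_1,\dots,u_d)}(i_1,\dots,i_d).$$
This map sends the uniform measure to the uniform measure. It sends a polynomial line with wildcard set $\gamma$ to an $m$-subspace with wildcard sets $\gamma\times\{i\}$.

By item 2, for large $n$, every $B\subseteq Y_{nm}$ of density at least $\delta_0$ contains an $m$-subspace. Under any $r$-coloring, that subspace contains a monochromatic line, which is in particular matched. Thus $\varepsilon_k(r)\ge1-\delta_0$ for all $r$, which gives item 3.

*Item 3 implies item 1.* The statement $\mathsf{Rem}(1,0)$ says that the empty set is removable, which follows from Lemma 3.1. Lemma 5.2 lets us increase $j$. For $e<d$, the statements $\mathsf{Rem}(e,j)$ for all $j$ together imply $\mathsf{Rem}(e+1,0)$, since each type is finite. Hence $\mathsf{Rem}(d,j)$ holds for all $j$. In other words, in every type the set of all sorts is removable.

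Fix $k$ and $\delta>0$. Let $T$ consist of $k$ sorts of arity $d$, so that $X_m(T)=(\{0,1\}^k)^{[m]^d}$. Choose $m$ such that every $2$-coloring of $X_m(T)$ has a $(\delta/4)$-uniform random monochromatic line. Every set of density at least $\delta/2$ in $X_m(T)$ then contains a line: for its indicator coloring, the random line lies in the set with probability at least $\delta/4$.

Let $\varphi:X_m(T)\to[k]^{[m]^d}$ apply a fixed surjection $\{0,1\}^k\to[k]$ at every position. For all large $n$, Lemma 3.1 gives a $(\delta/2)$-uniform random $m$-subspace $V$ of $[k]^{[n]^d}$. If $A\subseteq[k]^{[n]^d}$ has density at least $\delta$, then
$$A_V=\{w\in X_m(T):V(\varphi(w))\in A\}$$
has expected density at least $\delta/2$. For some $V$, it therefore contains a line. The image of this line under $V\circ\varphi$ is a polynomial line in $A$. ∎
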